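\documentclass{amsart}
\usepackage{amsthm,amssymb}

\title[sharpness of the bound for superbridge indices]{sharpness of the bound $3b-1$ for the superbridge indices of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sbi}{\mathit{sb}}

\begin{document}
\begin{abstract}
Adams and his coauthors proved that a knot of bridge index $b$ has superbridge index at most $3b-1$.
We adapt the spanning arguments used for stable genera of Heegaard splittings to show that this value is attained for every $b\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}

A {\it conformation} of a knot $K$ is a smooth embedding $\gamma :S^1\rightarrow \R^3$ representing $K$.
For a unit vector $v$, let $b_v(\gamma )$ be the number of local maxima of $\langle \gamma ,v\rangle $, where an interval of maxima counts once.
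The {\it bridge index} and the {\it superbridge index} of $K$ are
$$b(K)=\min _\gamma \min _v b_v(\gamma ),\qquad \sbi (K)=\min _\gamma \max _v b_v(\gamma ).$$
Polygonal conformations give the same invariants, since neither inscribing a polygon nor rounding its corners creates maxima.

The superbridge index was introduced by Kuiper \cite{kuiper}.
He showed that $b(K)<\sbi (K)$ for non-trivial knots, and that the $(p,q)$-torus knot with $2\leq p<q$ has superbridge index $\min \{ 2p,q\} $.
Thus the superbridge index can be twice the bridge index, and the problem arises of how large it can be.
Furstenberg, Li and Schneider \cite{fls} obtained the upper bound $5b(K)-3$.
Adams, Agarwal, Allen, Khandhawit, Simons, Winarski and Wootters \cite{adams} improved it to
\begin{equation}\label{upper}
\sbi (K)\leq 3b(K)-1.
\end{equation}

Lower bounds are harder, because they must hold for every conformation.
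Apart from Kuiper's results, the main one is the theorem of Jeon and Jin \cite{jeon} that only finitely many knots have superbridge index $3$.
To the author's knowledge, no knot with $\sbi (K)>2b(K)$ was known, so that even the coefficient $3$ in (\ref{upper}) was in doubt.
We prove that (\ref{upper}) cannot be improved for any bridge index:

\begin{Thm}\label{main}
For every $b\geq 2$, there are infinitely many knots with bridge index $b$ and superbridge index $3b-1$.
\end{Thm}

For $b=2$, every hyperbolic $2$-bridge knot of sufficiently large volume is an example.
For $b\geq 3$, the examples are obtained by iterating a pseudo-Anosov braid.
We also prove that high distance alone brings a knot within one of the maximum:

\begin{Thm}\label{distance}
If $b\geq 3$ and $K$ has a $b$-bridge sphere of distance at least $4000b^2$, then $\sbi (K)\geq 3b-2$.
\end{Thm}

Such knots exist by \cite{ichihara}.
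We do not know whether $3b-2$ can be replaced by $3b-1$ in Theorem \ref{distance}.

The method comes from the work of Johnson \cite{johnson} and Takao \cite{takao} on stable genera.
There, a sweep-out of small genus has to span a product region of high distance, and a surface spanning it in both directions has twice its genus.
Takao gained one more handle by comparing two different levels of a sweep-out.
We replace the isotopy of sweep-outs by the $3$-parameter family of all planes.
The Borsuk--Ulam theorem then provides a plane that spans three times, and this gives Theorem \ref{distance}.
The last unit in Theorem \ref{main} is again gained by comparing two levels, which together form a surface with one handle too few to span twice.

Johnson and Tomova \cite{jt} carried the spanning argument over to bridge spheres, and Lemma \ref{spanning} extends their count from two spans to three.
Lemma \ref{splitting} is a variant of arguments in \cite{bs}, \cite{johnson}, \cite{jt} and \cite{takao}.
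The use of area and volume in Section \ref{Product} goes back to Hass, Thompson and Thurston \cite{hass}, and the metrics are those of Namazi and Souto \cite{ns}.

\section{Knots and planes}

We first replace a conformation by one that meets every plane in a finite set.

\begin{Lem}\label{analytic}
Suppose $K$ is non-trivial and $\sbi (K)\leq n$.
Then $K$ has a real analytic conformation on which every non-constant affine function has at most $2n$ local extrema and at most $2n$ zeros.
\end{Lem}

\begin{proof}
Take $\gamma $ with $b_v(\gamma )\leq n$ for all $v$.
Each function $\langle \gamma ',v\rangle $ changes sign at most $2n$ times around the circle.
Let $V_m$ be convolution with the function $(1+\cos \theta )^m$, normalized to have integral one.
P\'olya and Schoenberg \cite{ps} proved that $V_m$ does not increase the number of sign changes of a periodic function.
The curves $V_m\gamma $ are real analytic and converge to $\gamma $ in the $C^1$ topology, so they represent $K$ for large $m$.
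In particular they are not planar.
Since $V_m$ commutes with differentiation, $\langle V_m\gamma ,v\rangle $ is a non-constant analytic function with at most $2n$ local extrema.
It takes each value at most $2n$ times.
\end{proof}

From now on, we identify $K$ with the image of such a conformation.
Let $\A $ be the $3$-sphere of affine functions $f(x)=\langle v,x\rangle +c$ with $|v|^2+c^2=1$.
The next lemma is a form of the ham sandwich theorem, and the use of moments in its proof is classical (compare \cite{hobby}).

\begin{Lem}\label{borsuk}
Let $I$ be a bounded open interval and let $U$ be an open subset of $\A \times I$.
Suppose the following hold for every $f\in \A $:
\begin{enumerate}
\item There is no $t$ such that both $(f,t)$ and $(-f,t)$ are in $U$.
\item There is some $t$ such that $(f,t)$ or $(-f,t)$ is in $U$.
\end{enumerate}
Then there are $f\in \A $ and $t_0<t_1<t_2<t_3$ such that $((-1)^if,t_i)\in U$ for each $i$.
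\end{Lem}

\begin{proof}
Choose a bounded continuous function $\rho \geq 0$ which is positive exactly on $U$, and put $\rho _f(t)=\rho (f,t)-\rho (-f,t)$.
No $\rho _f$ vanishes identically.
The map
$$f\mapsto \left( \int _I\rho _f\,dt,\ \int _It\rho _f\,dt,\ \int _It^2\rho _f\,dt\right) $$
is continuous and odd, so it has a zero $f$ by the Borsuk--Ulam theorem.
If $\rho _f$ changed sign at most twice, there would be a non-zero polynomial $q$ of degree at most two with $q\rho _f\geq 0$.
This is impossible since $\int _Iq\rho _f\,dt=0$.
Hence $\rho _f$ takes alternating signs at four points, and $f$ or $-f$ is as required.
\end{proof}

\section{Sweep-outs and labels}

Regard $S^3$ as $\R^3\cup \{ \infty \} $.
A {\it $b$-bridge sphere} for $K$ is a sphere $S$ which meets $K$ transversely in $2b$ points and cuts $(S^3,K)$ into two trivial tangles.
We assume $b\geq 3$ until the end of Section \ref{Splitting}.
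A loop in $S\setminus K$ is {\it essential} if it bounds no disk in $S$ meeting $K$ at most once.
The {\it curve complex} has the isotopy classes of essential loops as vertices, and disjoint loops are joined by edges.
A disk in one of the tangles is {\it essential} if it misses $K$ and its boundary is an essential loop.
The {\it distance} $d(S)$ is the least distance in the curve complex between the boundaries of essential disks on opposite sides.

A {\it sweep-out} for $S$ is a function $h:S^3\rightarrow [-1,1]$ with the following properties.
The {\it spines} $h^{-1}(\pm 1)$ are stars with $b$ edges, one edge ending on each arc of the corresponding tangle.
Their complement is a product $S\times (-1,1)$, in which $h$ is the second coordinate and $K$ consists of $2b$ vertical {\it strands}.
Write $S_t=h^{-1}(t)$, and use the product to identify the curve complexes of these spheres.
We arrange that $\infty $ is the center of the upper spine, and that each spine has an edge lying in no plane.

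We also perturb $h$ away from the spines so that:
\begin{itemize}
\item[($*$)] The restriction of $h$ to any plane has only critical points of types $A_1$, $A_2$, $A_3$, $A_4$ and $D_4$, and at most four of them lie on the same level.
\end{itemize}
This is possible by the multijet transversality theorem \cite{gg}.
Indeed, a point of a level sphere determines its tangent plane and depends on three parameters, while worse singularities have codimension at least four.
For $k$ points to share their tangent plane and their level, $4(k-1)$ conditions must hold on $3k$ parameters.
It follows from ($*$) that the critical points are isolated, and that a level curve has at most six half-branches at each of them.

\begin{Def}
The sphere $S_t$ is {\it mostly above} $f\in \A $ if $S_t\cap \{ f\leq 0\} $ lies in the interiors of finitely many disjoint disks in $S_t$, each meeting $K$ at most once.
It is {\it mostly below} $f$ if it is mostly above $-f$.
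\end{Def}

These are open conditions on $(f,t)$.
They exclude each other, because the complement of such a family of disks contains an essential loop.

\begin{Def}
The function $f$ {\it splits} $h$ if no $S_t$ is mostly above or mostly below $f$.
It {\it spans $h$ three times} if there are $t_0<t_1<t_2<t_3$ such that the spheres $S_{t_i}$ are alternately mostly above and mostly below $f$.
\end{Def}

By Lemma \ref{borsuk}, some $f\in \A $ either splits $h$ or spans $h$ three times.
The next two sections treat these cases, with $K$ and $n$ as in Lemma \ref{analytic}.

\section{Spanning sweep-outs}

\begin{Lem}\label{spanning}
If some $f$ spans $h$ three times, then $n\geq 3b-2$.
\end{Lem}

\begin{proof}
Perturb $f$ so that the sphere $\Sigma =f^{-1}(0)\cup \{ \infty \} $ is transverse to $K$ and to the four spheres $S_{t_i}$.
For a disjoint union of spheres, let $\xi $ be the sum of $\max \{ |G\cap K|-2,0\} $ over the components $G$.
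Surgery along a disk missing $K$ does not increase $\xi $.
Surgery along a disk meeting $K$ once replaces a sphere with $k$ punctures by two spheres with $k+2$ punctures in total.
Each of these has a positive even number of punctures, so $\xi $ is unchanged.

Every loop of $\Sigma \cap S_{t_i}$ lies in one of the disks in the definition of mostly above or below.
By surgeries along innermost subdisks, we obtain a union $\Sigma '$ of spheres disjoint from all the $S_{t_i}$.
The coloring of the complement by the sign of $f$ changes only near these subdisks.
Hence $S_{t_{i-1}}$ and $S_{t_i}$ lie on opposite sides of $\Sigma '$, and some component of $\Sigma '$ between them separates one from the other.
This component meets all the $2b$ strands.
Therefore
$$2n-2\geq \xi (\Sigma )\geq \xi (\Sigma ')\geq 3(2b-2).\qedhere $$
\end{proof}

\section{Splitting sweep-outs}\label{Splitting}

\begin{Lem}\label{splitting}
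If some $f$ splits $h$, then $d(S)\leq (72n+145)(4n+4b+1)+2$.
\end{Lem}

\begin{proof}
The function $f$ is not constant, so $\Sigma =f^{-1}(0)\cup \{ \infty \} $ is a sphere meeting $K$ in at most $2n$ points.
Call $t$ {\it regular} if $S_t$ is transverse to $\Sigma $ and misses $\Sigma \cap K$.
For regular $t$, some loop of $\Sigma \cap S_t$ is essential in $S_t$, since otherwise $S_t$ would be mostly above or below $f$.

An edge of the lower spine has an interior point off $\Sigma $.
A small meridian disk there shows that, for a regular value $t_-$ near $-1$, the lower tangle bounded by $S_{t_-}$ has an essential disk missing $\Sigma $.
Choose $t_+$ near $1$ in the same way.
The finitely many non-regular values cut $[t_-,t_+]$ into intervals $J_1,\ldots ,J_m$.
Let $L_i$ be the set of classes of essential loops in $\Sigma \cap S_t$ for $t\in J_i$.
It is a simplex of the curve complex with at least one and at most $2b-3$ vertices.

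We claim that any two vertices of $L_i\cup L_{i+1}$ are within distance $c=72n+145$.
At the level between $J_i$ and $J_{i+1}$, take small disks about the points of tangency and the points of $\Sigma \cap K$.
By ($*$), there are at most $2n+4$ disks.
Each has at most one puncture and meets the nearby level curves in at most three arcs, besides inessential loops.
Outside the disks, the curves just below and just above this level are isotopic and can be made disjoint.
Inside a disk, two arcs need to cross at most twice.
Thus the intersection number of the two vertices is at most $18(2n+4)$.
Loops with intersection number $k$ have distance at most $2k+1$ \cite[Lemma 2.1]{mm}, which proves the claim.

Call $i$ {\it low} if the boundary of some essential disk of the lower tangle is within distance one of every vertex of $L_i$.
Define {\it high} by the upper tangle.
Then $1$ is low and $m$ is high.
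Let $p$ be the largest low index, and let $q$ be the smallest high index with $q\geq p$.
If $q\leq p+1$ then $d(S)\leq c+2$, so assume $q>p+1$.

Suppose $t\in J_i$ with $p<i<q$.
Every loop of $\Sigma \cap S_t$ bounding a disk in $\Sigma \setminus K$ is null-homotopic in $S_t\setminus K$.
Otherwise, an innermost counterexample would be null-homotopic in the complement of $K$ in one of the tangles.
By Dehn's lemma it would bound an essential disk, and $i$ would be low or high.

Choose $a\in J_{p+1}$ and $a'\in J_{q-1}$ with $a\leq a'$.
Let $\lambda ,\lambda '$ be essential level loops at regular levels in $[a,a']$, whose classes are not in $L_{p+1}\cup L_{q-1}$.
Suppose they cobound an annulus $A$ in $\Sigma \setminus K$.
Let $A'$ be the subannulus from $\lambda $ to the first core of $A$ lying in $S_a\cup S_{a'}$, or put $A'=A$ if there is none.
The loops of $S_a\cup S_{a'}$ in the interior of $A'$ bound disks in $A'$.
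Replace the outermost of these disks by null-homotopies in $(S_a\cup S_{a'})\setminus K$.
This gives a homotopy between the boundary loops of $A'$ in $(S\setminus K)\times [a,a']$.
By the assumption on $\lambda $, we must have $A'=A$, and $\lambda ,\lambda '$ represent the same vertex.

A sphere with at most $2n$ punctures contains at most $4n$ disjoint, non-trivial, pairwise non-parallel loops.
Hence $L_{p+1}\cup \dots \cup L_{q-1}$ has at most $4n+4b$ vertices.
We can therefore pass from $L_p$ to $L_q$ in at most $4n+4b+1$ steps, each of length at most $c$.
\end{proof}

\section{Braids in convex cells}

The count in Lemma \ref{spanning} loses punctures because two different strands may escape through the disks of a level sphere.
To avoid this loss, we now apply Lemma \ref{borsuk} to a fixed set of strands, using horizontal planes as levels.
A {\it box} for a polygonal knot is a vertical triangular prism meeting the knot only in vertical segments from its bottom to its top.

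\begin{Lem}\label{boxes}
For every $n$ there is a constant $C$ with the following property.
Every non-trivial knot $K$ with $\sbi (K)\leq n$ is obtained from a polygonal knot with at most $C$ edges by inserting pure braids into at most $C$ disjoint boxes, each containing at most $2n/3$ segments.
\end{Lem}

\begin{proof}
Take the conformation of Lemma \ref{analytic}, and rotate it so that the height $z$ is a Morse function on $K$.
There are at most $2n$ critical heights.
Over an open interval $I$ between consecutive ones, $K$ consists of at most $2n$ monotone strands.

Put $m=\lfloor 2n/3\rfloor $ and select any $m+1$ of these strands.
Let $U\subset \A \times I$ be the set of pairs $(f,z)$ such that $f$ is positive at all the selected points of height $z$.
The conclusion of Lemma \ref{borsuk} would give a non-constant function with $3(m+1)>2n$ zeros on $K$.
So its hypothesis (2) fails for some $f$, which is necessarily non-constant.
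This $f$ takes both signs on the selected points at every height in $I$, except possibly at the heights of its zeros on $K$.
Choose one such function for each $I$ and each selection of $m+1$ strands.

Call a height {\it special} if it is critical, or if one of the chosen functions vanishes at a point of $K$ of that height.
The number of special heights is bounded in terms of $n$.
For small $\delta $, the part of $K$ within height $\delta $ of a special height consists of at most $2n$ short arcs.
We replace each by an inscribed arc with two edges, which does not change the knot type.

The rest of $K$ lies in boundedly many closed horizontal slabs, each over a subinterval of some $I$.
The zero planes of the functions chosen for $I$ cut $\R^3$ into open convex cells.
Each strand in the slab stays in one cell, and no cell contains $m+1$ strands.

For each cell containing strands, put a small vertical prism inside the cell and the slab, with one vertical segment for each strand.
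Join the ends of the segments to the ends of the strands by straight edges.
For a generic choice, this gives disjoint monotone arcs, and they lie in the cell by convexity.
The horizontal sections of the cell are open convex sets.
Hence the original strands are isotopic in the cell, keeping their ends fixed, to the new arcs with a pure braid inserted in the prism.
The cells are disjoint, so these isotopies can be made simultaneously.
\end{proof}

We will use this lemma through the double branched cover.

\begin{Def}
A closed orientable $3$-manifold is {\it $(g,C)$-small} if it contains at most $C$ disjoint products $D\times [0,1]$ such that:
\begin{enumerate}
\item Each $D$ is a compact, connected, orientable surface with non-empty boundary, and the double of $D$ has genus less than $2g$.
\item The closure $E$ of the complement of the products has a triangulation with at most $C$ tetrahedra, in which each $\partial D\times \{ 0\} $ is a subcomplex.
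\end{enumerate}
\end{Def}

\begin{Lem}\label{cover}
For every $b\geq 3$ there is a constant $C$ such that, if $K$ is non-trivial and $\sbi (K)\leq 3b-2$, then the double branched cover of $K$ is $(b-1,C)$-small.
\end{Lem}

\begin{proof}
Apply Lemma \ref{boxes} with $n=3b-2$.
We may discard empty boxes, so each box has $m$ strands with $1\leq m\leq 2b-2$.
A box with its braid is homeomorphic to the product of an interval and a disk with $m$ marked points.
Its preimage is $D\times [0,1]$, where $D$ is the double cover of the disk branched over these points.
The double of $D$ has genus $m-1\leq 2b-3<2(b-1)$.

Enclose the polygon and the boxes in a large tetrahedron, and cut it by boundedly many planes containing all their faces and edges.
Subdivide the pieces and cone the outside to $\infty $.
This gives a triangulation of bounded size with the polygon and the faces of the boxes as subcomplexes.
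Its part outside the boxes lifts to the required triangulation of $E$.
\end{proof}

\section{Singular surfaces in a product space}\label{Product}

In this section we construct double branched covers which are not small.
We use the following result from \cite[Theorem 1.1]{ns} and the construction of the metrics in its proof.

\begin{Thm}[Namazi--Souto]\label{namazi}
Let $V^-\cup _FV^+$ be a Heegaard splitting of genus $g\geq 2$.
Let $\varphi $ be a pseudo-Anosov map of $F$ such that neither of its invariant laminations is a limit in $\mathcal{PML}(F)$ of meridians of $V^-$ or $V^+$.
Let $M_k$ be obtained by regluing the handlebodies by $\varphi ^k$.
Let $Z=F\times \R $ be the infinite cyclic cover of the hyperbolic mapping torus of $\varphi $.
Then for every $L$ and all sufficiently large $k$, the manifold $M_k$ has a metric with sectional curvatures in $[-2,-1/2]$, in which some submanifold is $2$-bilipschitz diffeomorphic to $F\times [0,L]\subset Z$.
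\end{Thm}

\begin{Lem}\label{examples}
For every $b\geq 3$, the data in Theorem \ref{namazi} can be chosen so that $g=b-1$ and each $M_k$ is the double branched cover of a knot $K_k$ with a $b$-bridge sphere.
\end{Lem}

\begin{proof}
Take a $b$-bridge sphere $S$ of the unknot on which the shadows of the upper and lower arcs form an embedded $2b$-gon.
Its double branched cover is a Heegaard splitting $V^-\cup _FV^+$ of genus $b-1$.
Join every second vertex of the $2b$-gon to an interior point of one of its complementary disks.
The boundary $c$ of a neighborhood of this star crosses each side of the $2b$-gon exactly once.
Let $\tilde c\subset F$ be its preimage.

We show that $\tilde c$ is not a limit of meridians of $V^-$, by the usual argument with waves (see \cite{hempel}).
The $b$ lower shadows lift to meridians bounding disks that cut $V^-$ into two balls.
They cut $F$ into two spheres with $b$ holes, and in each of these the arcs of $\tilde c$ join the holes in a single cycle.
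A simple closed curve close enough to $\tilde c$ in $\mathcal{PML}(F)$ contains arcs parallel to all of these arcs.
If it were a meridian, an outermost disk argument would show that it also contains an essential arc from one hole to itself.
Such an arc separates the other holes, so it crosses the cycle.
This is a contradiction, and the same argument applies to $V^+$.

Now take a pseudo-Anosov map of $S\setminus K$ fixing every puncture, where $K$ is the unknot above, and conjugate it by a high power of the Dehn twist about $c$.
Both invariant laminations of the resulting map $\psi $ are close to $c$.
Hence a lift $\varphi $ of $\psi $ satisfies the hypothesis of Theorem \ref{namazi}.
Regluing the tangles by $\psi ^k$ gives a knot $K_k$ in $S^3$, because $\psi $ fixes the punctures.
\end{proof}

Fix these data.
Let $s:Z\rightarrow \R $ be the second coordinate, normalized so that a generating deck transformation increases it by one.
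Let $\alpha $ be the lift of a closed $2$-form on the mapping torus with $\int _F\alpha =1$.
For an integer $L$ and large $k$, we regard $W_j=F\times (j-1,j)$, $j=1,\ldots ,L$, as subsets of $M_k$.
For a piecewise smooth integral $3$-chain $X$ in $M_k$, define $a_j(X)$ as the integral of $ds\wedge \alpha $ over the part of $X$ in $W_j$.
We orient $M_k$ so that every $a_j$ takes the value $1$ on the fundamental class.
Since $Z$ is periodic, the constants below depend on $\varphi $ but not on $j$, $L$ or $k$.

The next lemma is the counterpart of the spanning lemma for singular surfaces.

\begin{Lem}\label{jump}
For any $A>0$ and $0<\eta <1/2$, there is a constant $B$ with the following property.
Suppose $\partial X$ is given by a piecewise smooth map of area at most $A$ from a closed oriented surface $R$ of genus less than $2g$.
Then, after omitting at most $B$ indices $j$, each $a_j(X)$ is within $\eta $ of an integer $d_j(X)$, and the sequence of these integers changes its value at most once.
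\end{Lem}

\begin{proof}
Fix a small $\varepsilon >0$.
We omit $j$ if the part of $R$ mapped to $W_j$ has area at least $\varepsilon $, which happens for at most $B=A/\varepsilon $ indices.

For almost every $\sigma $, the fiber $F\times \{ \sigma \} $ is transverse to $X$ and cuts out a $2$-chain $X_\sigma $.
Its boundary is the image of a system of disjoint loops in $R$.
Put $u(\sigma )=\int _{X_\sigma }\alpha $, so that $a_j(X)=\int _{j-1}^ju\,d\sigma $.

Suppose $j$ is not omitted.
By Stokes' theorem, $u$ varies by $O(\varepsilon )$ on $(j-1,j)$.
By the coarea formula, there is $\sigma _j\in (j-1,j)$ at which the loops have total length $O(\varepsilon )$.
They can be capped by singular disks in the fiber, of total area $O(\varepsilon )$.
With these caps, $X_{\sigma _j}$ becomes a $2$-cycle, representing $d_j[F]$ for an integer $d_j$.
Thus $|a_j(X)-d_j|=O(\varepsilon )$, which is less than $\eta $ if $\varepsilon $ is small enough.

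Suppose $i<j<l$ are not omitted and $d_i\neq d_j\neq d_l$.
Let $R'$ and $R''$ be the preimages in $R$ of $F\times [\sigma _i,\sigma _j]$ and $F\times [\sigma _j,\sigma _l]$.
After capping, they represent $\pm (d_j-d_i)[F]$ and $\pm (d_l-d_j)[F]$ in the homology of $F\times [0,L]$.
So each has a component which maps to $F$ with non-zero degree, and hence has genus at least $g$.
Since $R'$ and $R''$ have disjoint interiors, $R$ has genus at least $2g$.
This is a contradiction.
\end{proof}

\begin{Lem}\label{large}
For every $C\geq 1$, the manifold $M_k$ is not $(g,C)$-small if $k$ is sufficiently large.
\end{Lem}

\begin{proof}
Suppose $M_k$ is $(g,C)$-small.
In this proof, a quantity is called bounded if it has a bound depending only on $C$ and $\varphi $.

Consider one of the products $P=D\times [0,1]$.
The curves $\partial D\times \{ 0\} $ divide $\partial P$ into two copies of $D$, which are homotopic in $P$ relative to their boundary.
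Hence $E$ induces two triangulations of $D$ of bounded size, which agree on $\partial D$.
After boundedly many subdivisions of triangles and an isotopy, they have the same vertices.
They are then related by a sequence of flips, in which loops and multiple edges are allowed \cite{hatcher}.
We pass to barycentric subdivisions in order to regard all these triangulations as singular chains.
Each move, each isotopy and the homotopy between the two copies of $D$ is realized by a $3$-chain in $P$ with boundedly many simplices.

We thus obtain maps $r_0,\ldots ,r_m:D\rightarrow P$ which agree on $\partial D$, each with a triangulation of bounded size.
We also obtain chains $X_1,\ldots ,X_m$ of bounded size with $\partial X_i=r_i-r_{i-1}$, where $r_m-r_0$ is the triangulated boundary of $P$.
The number $m$ need not be bounded.
The chains $X_i$ of all the products, together with the chain $X_E$ given by the triangulation of $E$, add up to a fundamental cycle of $M_k$.

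Straighten all the simplices in the metric of Theorem \ref{namazi}, keeping the same notation.
Straight triangles have bounded area and straight tetrahedra have bounded volume \cite{iy}.
So there is a bounded number $V\geq 1$ such that
$$\sum _j|a_j(X_E)|\leq V\quad \text{and}\quad \sum _j|a_j(X_i)|\leq V\quad \text{for every }X_i.$$
Put $Y_i=X_1+\dots +X_i$ and $Y_0=0$.
The boundary of each difference $Y_{i'}-Y_i$ is a map from the double of $D$, of bounded area.
Lemma \ref{jump} applies to all these differences with $\eta =1/(10C)$ and a bounded constant $B$.
Put $Q=3B+2V$, and assume $k$ is so large that we can take
$$L>\max \{ 10Q,\ C(4Q+B)+2V\} .$$

Let $\nu (i)$ be the number of indices $j$ which are not omitted for $Y_i$ and satisfy $d_j(Y_i)\neq 0$.
If $d_j(Y_i)\neq d_j(Y_{i-1})$ then $|a_j(X_i)|>1/2$, and this holds for at most $2V$ indices.
Hence $\nu (0)=0$ and $\nu (i)\leq \nu (i-1)+Q$.

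We claim that $\nu (m)\leq 4Q$.
Otherwise there are two levels $i<i'$ with
$$Q<\nu (i)\leq 2Q,\qquad 4Q<\nu (i')\leq 5Q.$$
Discard the at most $3B\leq Q$ indices omitted for $Y_i$, $Y_{i'}$ or $Y_{i'}-Y_i$.
More than $9Q$ indices remain.
On these, the sequence $d_j(Y_i)$ has at least one and at most $2Q$ non-zero terms, while $d_j(Y_{i'})$ has more than $3Q$ and at most $5Q$.
By Lemma \ref{jump}, each sequence is a non-zero constant on a segment at one end and is zero elsewhere.
Whether or not the two segments are at the same end, the sequences change their values at different places.
Since $3\eta <1$, their difference is the sequence $d_j(Y_{i'}-Y_i)$.
It changes its value twice, contrary to Lemma \ref{jump}.
This proves the claim.

For each product, therefore, $|a_j(Y_m)|\leq \eta $ for all but at most $4Q+B$ indices.
Also $|a_j(X_E)|<1/2$ for all but at most $2V$ indices.
By the choice of $L$, some $j$ satisfies all these inequalities.
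The value of $a_j$ on the fundamental cycle is then less than $C\eta +1/2<1$, which is a contradiction.
\end{proof}

\section{The main theorem}

We first combine the spanning and splitting lemmas.

\begin{proof}[Proof of Theorem \ref{distance}]
The knot $K$ is hyperbolic \cite{bs}, and in particular non-trivial.
Suppose $\sbi (K)\leq n=3b-3$, and take the conformation of Lemma \ref{analytic}.
By Lemma \ref{spanning}, no function in $\A $ spans the sweep-out three times.
By Lemma \ref{borsuk}, some function splits it.
Lemma \ref{splitting} then gives
$$d(S)\leq (216b-71)(16b-11)+2<4000b^2,$$
contrary to the hypothesis.
\end{proof}

The case $b=2$ of Theorem \ref{main} rests on the following analogue of the finiteness theorem of Jeon and Jin.

\begin{Thm}\label{volume}
There is a universal upper bound for the volumes of hyperbolic knots with superbridge index at most $4$.
\end{Thm}

\begin{proof}
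For $n=4$, each box in Lemma \ref{boxes} has at most two strands, so its braid consists of full twists.
These twists are produced by Dehn surgery on the boundary of a horizontal section of the box.
The polygon and these triangles form a link with boundedly many edges, and there are only finitely many such link types.
The complement of the knot is a Dehn filling of the complement of one of these links.
Dehn filling does not increase the simplicial volume, which for a hyperbolic knot is proportional to its volume \cite[Section 6.5]{thurston}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $b=2$.
By Lackenby \cite{lackenby}, the volume of a hyperbolic alternating knot tends to infinity with the twist number of a prime alternating diagram.
Hence there are hyperbolic $2$-bridge knots of arbitrarily large volume.
By Theorem \ref{volume} and (\ref{upper}), those of sufficiently large volume have superbridge index exactly $5$.

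Suppose $b\geq 3$, and take the knots $K_k$ of Lemma \ref{examples}.
For large $k$ they are non-trivial, since their double branched covers $M_k$ are negatively curved.
Let $C$ be the constant of Lemma \ref{cover}.
By Lemma \ref{large}, $M_k$ is not $(b-1,C)$-small for large $k$, so $\sbi (K_k)\geq 3b-1$.
Since $K_k$ has a $b$-bridge sphere, (\ref{upper}) gives
$$3b-1\leq \sbi (K_k)\leq 3b(K_k)-1\leq 3b-1.$$
Thus $K_k$ has bridge index $b$ and superbridge index $3b-1$.

Finally, any closed $3$-manifold is $(b-1,C')$-small for some $C'$, with no products at all.
By Lemma \ref{large}, it therefore occurs only finitely many times among the $M_k$.
So the knots $K_k$ represent infinitely many knot types.
\end{proof}

\end{document}
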